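\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\E{\mathsf{E}}
\def\EQ{\mathsf{E}^{\mathsf{Q}}}
\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\XX{{\widehat X}}
\def\YY{{\widehat Y}}
\def\ZZ{{\widehat Z}}
\def\DD{{\widehat D}}
\def\PP{{\widehat\P}}
\def\bU{{\bar U}}

\numberwithin{equation}{section}

\title[Dividends with partial information: barriers and bands]{Optimal dividends with partial information:\\ barriers, bands and voluntary liquidation}
\author{Claude}
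\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the dividend problem for a Brownian revenue whose unobservable drift takes two values $\mu_0<\mu_1$, with no restriction on the drifts, the volatility $\sigma$ or the discount rate $\rho$. De Angelis proved that a belief-dependent barrier is optimal when $\mu_0<0<\mu_1$ and either $\mu_0+\mu_1\ge0$ or $\rho$ is large. We show that his conclusion is false for small $\rho$. In general the optimal strategy has two free boundaries: cash is reflected at the upper one and the firm is liquidated at the lower one. When $\mu_0+\mu_1<0<\mu_1$, the lower boundary is absent if $\sigma^2\rho\ge\mu_1|\mu_0+\mu_1|$, where the constant $1$ is best possible, and it is present if $\sigma^2\rho\le\frac12\mu_1|\mu_0+\mu_1|$. We also give an exact criterion in terms of an optimal stopping problem. The proofs use Pitman's $2M-X$ theorem and the propagation of sign patterns in a Stefan-type problem.
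\end{abstract}

\maketitle

\section{Introduction}

A firm earns a revenue $X_t=x+\mu t+\sigma B_t$ and pays dividends out of it until its cash is exhausted. The manager knows that the profitability $\mu$ is one of two numbers $\mu_0<\mu_1$, but she can find out which only by watching $X$. She maximises the expected dividends, discounted at a rate $\rho>0$. Cash has two uses in this model: it protects against ruin, and it buys time to learn.

When $\mu$ is known, it is optimal to pay out all cash above a constant barrier. It is natural to expect that uncertainty about $\mu$ only makes the barrier depend on the manager's belief. We show that this is not always so, and we find the optimal strategy in every case.

The reason lies in the way the belief is updated. The evidence in favour of $\mu_1$ is measured by $X_t-x-\frac12(\mu_0+\mu_1)t$. If $\mu_0+\mu_1<0$, the firm can therefore lose cash while its prospects remain unchanged. A moderately pessimistic manager may then find it worthwhile to continue if she has a sizeable reserve, and yet prefer to close the firm at once if the reserve is small. Her optimal strategy keeps the cash in a band, and the firm is liquidated while it is still solvent.

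\subsection{Mathematical background and overview of main results}

The problem with known drift was solved in \cite{JS,RS}. Leobacher, Sz\"olgyenyi and Thonhauser \cite{LST} considered an unknown two-valued drift with bounded dividend rates. They characterised the value as a viscosity solution and computed threshold strategies numerically. D\'ecamps and Villeneuve \cite{DV15} solved the singular control problem in the symmetric case $\mu_0=-\mu_1$; see \cite{DV22} for a model with equity issuance.

The closest work is that of De Angelis \cite{DeA}. Building on \cite{DeAE}, he introduced a stopping problem, with value $U$, for a two-dimensional diffusion with reflection and creation (a related link appears in \cite{DEO}). His main theorem states that the value $V$ of the dividend problem satisfies $V_x=U$ and that a belief-dependent barrier is optimal. It assumes $\mu_0<0<\mu_1$ and
\begin{equation}\label{old}
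\mu_0+\mu_1\ge0\qquad\text{or}\qquad \sigma^2\rho\ge\tfrac12(\mu_1-\mu_0)\,|\mu_0+\mu_1|.
\end{equation}
To our knowledge the singular problem has not been solved outside this range. For an observable mean-reverting drift, Reppen, Rochet and Soner \cite{RRS} proved that liquidation is optimal at low profitability, and they found numerically a two-boundary picture like the one that we establish here.

Our results, stated precisely in Theorems \ref{thm:main} and \ref{thm:thresholds}, are the following.
\begin{itemize}
\item[(i)] For \emph{all} $\mu_0<\mu_1$ and $\sigma,\rho>0$ there are two belief-dependent boundaries $a\le d$ such that it is optimal to reflect the cash at $d$ and to liquidate when it falls to $a$.
\item[(ii)] The conclusion of \cite{DeA}, namely $V_x=U$ and $a\equiv0$, holds whenever
\begin{equation}\label{new}
\mu_0+\mu_1\ge0\qquad\text{or}\qquad \sigma^2\rho\ge\mu_1|\mu_0+\mu_1|.
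\end{equation}
This covers the case $\mu_0\ge0$, which was left aside in \cite{DeA}. It is strictly weaker than \eqref{old}, because $\mu_1<\frac12(\mu_1-\mu_0)$ when $\mu_0+\mu_1<0$. The right-hand side of the second inequality cannot be multiplied by any constant less than $1$.
\item[(iii)] If $\mu_0+\mu_1<0<\mu_1$ and $\sigma^2\rho\le\frac12\mu_1|\mu_0+\mu_1|$, that conclusion is false. In this case $a\not\equiv0$, $V$ is not concave in $x$, $V_x\ne U$, and no barrier strategy is optimal.
\item[(iv)] For all parameters, the regime is decided by the values of $U$ on a single half-line.
\end{itemize}
For example, let $\sigma=\mu_1=1$ and $\mu_0=-2$. Then \cite{DeA} gives a barrier for $\rho\ge3/2$. We obtain a barrier for $\rho\ge1$, a band for $\rho\le1/2$, and one of the two for every $\rho$ in between. We do not have a formula for the point at which the regime changes between the two explicit bounds, nor do we prove that it changes only once.

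The stopping problem, its parabolic coordinates and its monotonicity in the belief are taken from \cite{DeA}. Our link between $U$ and $V$ is different: it is derived from Pitman's theorem \cite{Pit,RP} and needs no differentiability. The shape of the continuation set is obtained by probabilistic versions of Sturm's non-crossing argument (see \cite{Ang} for the classical theory). In the band regime $V$ is constructed by an implicit Euler scheme of obstacle problems, of the kind used by Akagi and Kimura \cite{AK} for unidirectional diffusion equations. We show that this scheme preserves a sign pattern which excludes multiple bands.

Section \ref{sec:setting} formulates the problem and Section \ref{sec:verif} contains a verification theorem. Section \ref{sec:stop} links the stopping problem to the dividend problem, and Section \ref{sec:fine} studies it when $\mu_0+\mu_1<0$. The band solution is constructed in Section \ref{sec:band}. The main theorems are proved in Section \ref{sec:solution}.

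\section{Setting}\label{sec:setting}

Let $B$ be a Brownian motion and let $\mu\in\{\mu_0,\mu_1\}$ be independent of $B$, with $\P(\mu=\mu_1)=\pi\in(0,1)$. Dividing all cash amounts and both drifts by $\sigma$, we assume from now on that $\sigma=1$. Set
\[
\theta:=\mu_1-\mu_0,\qquad \kappa:=-\tfrac12(\mu_0+\mu_1),\qquad p(z):=\frac1{1+e^{-\theta z}},\qquad m(z):=\mu_0+\theta p(z).
\]
We describe the belief by the number $z\in\R$ with $\pi=p(z)$. Note that $p'/p=\mu_1-m$.

We take $W_t:=X_t-x$ as the coordinate process on path space, with its right-continuous filtration $(\cF_t)$. Let $\Q$ be Wiener measure, let $\P^i$ be Wiener measure with drift $\mu_i$, and let $\P_z:=p(z)\P^1+(1-p(z))\P^0$. On $\cF_t$ the density of $\P_z$ with respect to $\Q$ is $F_z(t,W_t)$, where
\[
F_z(t,w):=p(z)e^{\mu_1w-\mu_1^2t/2}+(1-p(z))e^{\mu_0w-\mu_0^2t/2}.
\]
By Bayes' formula the belief at time $t$ is $p(Z_t)$, with $Z_t:=z+W_t+\kappa t$. The process $W_t-\int_0^tm(Z_r)dr$ is a $\P_z$-Brownian motion.

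A dividend strategy is an adapted, non-decreasing, right-continuous process $D$ with $D_{0-}=0$. We write $X^D:=X-D$ and $\gamma^D:=\inf\{t\ge0:X^D_t\le0\}$, and we require $\Delta D_t\le X^D_{t-}$ for $t\le\gamma^D$. The value function is
\[
V(x,z):=\sup_DJ(x,z;D),\qquad J(x,z;D):=\E_z\int_{[0,\gamma^D]}e^{-\rho t}dD_t .
\]
With $f(x,z):=m(z)-\rho x$, integration by parts gives
\begin{equation}\label{J}
J(x,z;D)=x+\E_z\int_0^{\gamma^D}e^{-\rho t}f(X^D_t,Z_t)\,dt .
\end{equation}

Let $\cO:=(0,\infty)\times\R$, and let $\cG$ be the generator of $(X,Z)$ minus $\rho$. We often use the coordinates $(y,z)$, where $y:=z-x$, and write $\bar\phi(y,z):=\phi(z-y,z)$. Sets keep their names in both coordinate systems. Ruin occurs on the \emph{diagonal} $\{z=y\}$, the uncontrolled $y$-coordinate is $y+\kappa t$, and $\phi_x$ corresponds to $-\bar\phi_y$. Since $m(z)+\kappa=\frac\theta2\tanh\frac{\theta z}2$, the operator $\cG$ becomes $\kappa\partial_y+\cA$, where
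\[
\cA\phi:=\tfrac12\phi''+(m+\kappa)\phi'-\rho\phi=\frac1{2s}(s\phi')'-\rho\phi,\qquad s(z):=\cosh^2\tfrac{\theta z}2 .
\]
Moreover
\begin{equation}\label{conj}
\cG(p\phi)=p\,\cG_1\phi,
\end{equation}
where $\cG_1$ is the constant-coefficient operator obtained from $\cG$ by replacing $m$ with $\mu_1$.

A continuous function $\phi$ is called \emph{superharmonic} in an open set if $\cG\phi\le0$ there in the sense of distributions, and \emph{harmonic} if $\cG\phi=0$. Equivalently, $e^{-\rho t}\phi(X_t,Z_t)$ is a supermartingale (respectively a martingale) when stopped on leaving any relatively compact open subset. Indeed, the two notions agree for smooth functions by It\^o's formula. Both are stable under locally uniform limits and, by \eqref{conj}, under the mollification $\phi\mapsto p\cdot((\phi/p)*\varrho)$. When $\kappa\ne0$ the operator $\cG$ is parabolic, so harmonic functions are smooth. If $\bar\phi$ and $\bar\phi_y$ are continuous, superharmonicity can be checked in the variable $z$ for each fixed $y$.

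\section{A verification theorem}\label{sec:verif}

The following theorem allows for two boundaries and assumes no second derivatives.

\begin{theorem}\label{thm:verif}
Let $u:\overline\cO\to[1,\infty)$ be bounded and uniformly continuous, and let $v(x,z):=\int_0^xu(x',z)dx'$. Define
\begin{equation}\label{ad}
a(z):=\inf\{x:u(x,z)>1\},\qquad d(z):=\sup\{x:u(x,z)>1\},
\end{equation}
with $a(z)=d(z)=0$ if the set is empty. Assume that $d$ is bounded, that $v$ is superharmonic in $\cO$, and that $v$ is harmonic in the open set $\cI:=\{a(z)<x<d(z)\}$. Put
\[
\DD_t:=\sup_{r\le t}\,[X_r-d(Z_r)]^+,\qquad\lambda:=\inf\{t\ge0:X_t-\DD_t\le a(Z_t)\}.
\]
Then $V=v$, and an optimal strategy is
\begin{equation}\label{Dstar}
D^*_t:=\DD_t\quad\text{for $t<\lambda$},\qquad D^*_t:=X_\lambda\quad\text{for $t\ge\lambda$}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1} ($V\le v$). Given a strategy $D$, let $D^\eps:=\eps\lfloor D/\eps\rfloor\le D$. Up to time $\gamma^D$, the process $e^{-\rho t}v(X_t-D^\eps_t,Z_t)$ is a non-negative supermartingale between the jumps of $D^\eps$. At each jump $v$ decreases by at least the size of the jump, because $u\ge1$. Hence
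\[
v(x,z)\ge\E_z\int_{[0,\gamma^D]}e^{-\rho t}dD^\eps_t\ge J(x,z;D)-\eps .
\]

\emph{Step 2} (Optimality). The function $d$ is lower semicontinuous, so $t\mapsto X_t-d(Z_t)$ is upper semicontinuous. It follows that $\DD$ is right-continuous and that $D^*$ is a strategy with $\gamma^{D^*}=\lambda$.

Let $H:=v-x$, extended by $0$ to $x\le0$. This function is non-decreasing and Lipschitz in $x$, and $\cG H=-f$ in $\cI$. For $x\le d(z)$ we have $H(x,z)=0$ if and only if $x\le a(z)$. Now round $\DD$ upwards:
\[
D^\eps:=\eps(\lfloor\DD/\eps\rfloor+1),\qquad X^\eps:=X-D^\eps,\qquad\lambda_\eps:=\inf\{t\ge0:H(X^\eps_t,Z_t)=0\}\le\lambda .
\]
For $t<\lambda_\eps$ we have $(X^\eps_t,Z_t)\in\cI$. Both $H$ and $f$ are bounded on $\overline\cI$, so the martingale property between jumps gives
\[
H(X^\eps_0,z)=\E_z\Big[\int_0^{\lambda_\eps}e^{-\rho t}f(X^\eps_t,Z_t)dt+\sum_{0<t\le\lambda_\eps}e^{-\rho t}\big(H(X^\eps_{t-},Z_t)-H(X^\eps_t,Z_t)\big)\Big].
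\]
At a jump time $t>0$ of $D^\eps$ we have $\DD_t>\DD_r$ for all $r<t$. By upper semicontinuity, $X_t-\DD_t=d(Z_t)$, and so $X^\eps_t\ge d(Z_t)-\eps$. The corresponding difference in the sum is therefore at most $\eps\,\omega(\eps)$, where $\omega$ is the modulus of continuity of $u$. Jumps have size at least $\eps$, so the expectation of the sum is at most $\omega(\eps)\E_z\int e^{-\rho t}dD^\eps_t$, which tends to $0$.

The map $t\mapsto H(X_t-\DD_t,Z_t)$ is lower semicontinuous and positive on $[0,\lambda)$. It is thus bounded away from zero on compact subsets of $[0,\lambda)$, and $\lambda_\eps\to\lambda$. Finally $H(X^\eps_0,z)\to H(x\wedge d(z),z)=H(x,z)$. Letting $\eps\to0$ and using \eqref{J}, we obtain $v(x,z)=J(x,z;D^*)$.
\end{proof}

\section{Stopping a reflecting diffusion and Pitman's theorem}\label{sec:stop}

\subsection{The stopping problem}

For $(x,z)\in\overline\cO$ define
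\[
A_t:=\sup_{r\le t}\,(-x-W_r)^+,\qquad\XX_t:=x+W_t+A_t,\qquad\ZZ_t:=z+W_t+\kappa t+2A_t,
\]
and $M_t:=e^{-\rho t}F_z(t,W_t+2A_t)$. The process $M$ is a multiplicative functional of $(\XX,\ZZ)$. Taking suprema over bounded stopping times, set
\begin{equation}\label{U}
U(x,z):=\sup_\tau\EQ M_\tau=\sup_\tau\Big\{p(z)\,\E^1\big[e^{2\mu_1A_\tau-\rho\tau}\big]+(1-p(z))\,\E^0\big[e^{2\mu_0A_\tau-\rho\tau}\big]\Big\}.
\end{equation}
Let $\PP$ be the measure whose density with respect to $\Q$ on each $\cF_t$ is the stochastic exponential of $\int m(\ZZ)dW$. By It\^o's formula, $M_t$ equals this density times $\exp(\int_0^t2m(\ZZ_r)dA_r-\rho t)$. Thus \eqref{U} is the stopping problem of \cite[Sec.~4]{DeA}. Under $\PP$ the pair $(\XX,\ZZ)$ evolves like $(X,Z)$ until $\XX$ hits zero.

We recall the solution for a known drift $\nu$ (see \cite[Sec.~8.3]{DeAE}; it is also easily checked by It\^o's formula). Let $U^\nu(x)$ be the supremum of the expectation of $e^{2\nu A_\tau-\rho\tau}$ when $W$ has drift $\nu$. If $\nu\le0$, then $U^\nu\equiv1$ and we put $d_\nu:=0$. If $\nu>0$, then
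\[
U^\nu(x)=\frac{S'(x\wedge d_\nu)}{S'(d_\nu)},\qquad S(x):=e^{-\nu x}\sinh(r_\nu x),\qquad d_\nu:=\frac1{r_\nu}\log\frac{r_\nu+\nu}{r_\nu-\nu},
\]
where $r_\nu:=\sqrt{\nu^2+2\rho}$. It is optimal to stop when $\XX$ reaches $[d_\nu,\infty)$, and $U^\nu\le U^\nu(0)=e^{\nu d_\nu}$. We write $d^*:=d_{\mu_0}\vee d_{\mu_1}$ and
\[
\cC:=\{(x,z)\in\overline\cO:U(x,z)>1\},\qquad\tau_*:=\inf\{t\ge0:(\XX_t,\ZZ_t)\notin\cC\}.
\]

\begin{lemma}\label{lem:U}
\begin{itemize}
\item[(i)] We have $1\le U\le pU^{\mu_1}+(1-p)U^{\mu_0}$. The function $U$ is bounded and Lipschitz, and $U=1$ for $x\ge d^*$.
\item[(ii)] Let $\Gamma(z):=e^{\mu_0z}+e^{\mu_1z}$, so that $\Gamma'/\Gamma=m$. Then $\Gamma U$ is convex in $z$. If $\mu_0\le0$, then $(U-1)/p$ and $U$ are non-decreasing in $z$.
\item[(iii)] The process $M_tU(\XX_t,\ZZ_t)$ is a $\Q$-supermartingale, and a martingale up to $\tau_*$. The same holds under $\PP$ for
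\[
N_t:=\exp\Big(\int_0^t2m(\ZZ_r)dA_r-\rho t\Big)U(\XX_t,\ZZ_t).
\]
In particular $U$ is superharmonic in $\cO$ and harmonic in $\cC\cap\cO$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds in (i) follow from \eqref{U}. Pathwise, $\log M_t$ is Lipschitz in $(x,z)$ with a deterministic constant independent of $t$. Hence $\log U$ is Lipschitz, and so is $U$.

For (ii), let $E_0,E_1$ denote the two expectations in \eqref{U}; they do not depend on $z$. Then $\Gamma U=\sup_\tau\{e^{\mu_1z}E_1+e^{\mu_0z}E_0\}$ and $(U-1)/p=\sup_\tau\{E_1-1+e^{-\theta z}(E_0-1)\}$. If $\mu_0\le0$, then $E_0\le1$.

Applying (i) with $\rho/2$ in place of $\rho$ gives $\EQ M_n\le Ce^{-\rho n/2}$. The Markov property gives $\EQ\sup_{n\le t\le n+1}M_t\le C\,\EQ M_n$. Therefore $\sup_tM_t$ is integrable and $M_t\to0$, and (iii) follows from the general theory of optimal stopping \cite[Ch.~I, Sec.~2]{PS}.
\end{proof}

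\subsection{The link with the dividend problem}

Define
\[
v^U(x,z):=\int_0^xU(x',z)dx',\qquad\cC_0:=\{(x,z)\in\overline\cO:[0,x]\times\{z\}\subset\cC\}.
\]
The set $\cC_0$ is relatively open in $\overline\cO$.

We use Pitman's theorem in the following form. Fix $x>0$. Let $W$ be a standard Brownian motion, and construct $\XX$ and $A$ as above from an independent starting point which is uniform on $[0,x]$. Then $R:=x+W+2A$ is a three-dimensional Bessel process started at $x$. Moreover, for every bounded stopping time $\tau$ of the filtration of $R$, the conditional law of $\XX_\tau$ given $R$ up to time $\tau$ is uniform on $[0,R_\tau]$. For $x=0$ see \cite{Pit,RP} or \cite[Ch.~VI, Sec.~3]{RY}. The case $x>0$ follows by restarting when $R$ first hits $x$.

\begin{proposition}\label{prop:pitman}
The function $v^U$ is superharmonic in $\cO$ and harmonic in $\cC_0\cap\cO$. If $\cC=\cC_0$, then $V=v^U$ and Theorem \ref{thm:verif} applies with $u=U$ and $a\equiv0$.
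\end{proposition}

\begin{proof}
Randomise the starting point as above. The processes $\ZZ_t=z+R_t-x+\kappa t$ and $M_t=e^{-\rho t}F_z(t,R_t-x)$ are functions of $(t,R_t)$. Let $\tau$ be the minimum of a constant and the exit time of $(R,\ZZ)$ from a relatively compact open subset of $\cO$. By Lemma \ref{lem:U}(iii) and Pitman's theorem,
\[
\frac{v^U(x,z)}x=\EQ U(\XX_0,z)\ge\EQ\big[M_\tau U(\XX_\tau,\ZZ_\tau)\big]=\EQ\Big[M_\tau\frac{v^U(R_\tau,\ZZ_\tau)}{R_\tau}\Big].
\]
Up to time $\tau$, the law of $R$ is the $\Q$-law of $X$ weighted by $X_\tau/x$. Since $F_z$ is the density of $\P_z$, the right-hand side equals $x^{-1}\E_z[e^{-\rho\tau}v^U(X_\tau,Z_\tau)]$, where $\tau$ now denotes the same exit time for $(X,Z)$. This proves superharmonicity.

Suppose that the subset is contained in $\cC_0$. As $0\le\XX\le R$, we then have $\tau\le\tau_*$, and the inequality is an equality. Finally, if $\cC=\cC_0$, then $a\equiv0$ and $\cI=\cC_0\cap\cO$.
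\end{proof}

\begin{proposition}\label{prop:easy}
If $\kappa\le0$ or $\mu_1\le0$, then $\cC=\cC_0$.
\end{proposition}

\begin{proof}
If $\mu_1\le0$, then $U\equiv1$. If $\mu_0\ge0$, then $U$ is non-increasing in $x$ by \eqref{U}, because $A$ is. In the remaining case $\mu_0<0$ and $\kappa\le0$, and we argue as in \cite[Sec.~4.4]{DeA}. Let $U(x,z)=1$ and start from $(x',z)$ with $x'>x$. Until $\XX$ reaches $x$ we have $A=0$. When it does, $\ZZ\le z$, and so $U=1$ there by Lemma \ref{lem:U}(ii). Thus $A=0$ up to time $\tau_*$, and the martingale property of $N$ gives $U(x',z)\le1$.
\end{proof}

\section{Fine properties of the stopping problem when $\mu_0+\mu_1<0$}\label{sec:fine}

In this section and the next we assume that $\kappa>0$ and $\mu_1>0$, so that $\mu_0<0$. Set
\[
k(z):=U(0,z),\qquad z_0:=\inf\{z:k(z)>1\},\qquad K:=U^{\mu_1}(0)>1 .
\]
Use in \eqref{U} the optimal time for $U^{\mu_1}(0)$, which is finite under both $\P^0$ and $\P^1$. Fatou's lemma and Lemma \ref{lem:U}(i) then give
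\begin{equation}\label{kK}
pK<k\le pK+1-p .
\end{equation}
In particular $z_0<\infty$. Since $k$ is non-decreasing, $k>1$ exactly on $(z_0,\infty)$.

\subsection{Regularity and the boundary condition}

\begin{lemma}\label{lem:reg}
The derivative $\bU_z$ exists and is continuous on $\{z\ge y\}$, and it is Lipschitz in $z$, uniformly in $y$. Moreover $\bU_z(y,z)^2\le C\sup_{z'}(\bU(y,z')-1)$.
\end{lemma}

\begin{proof}
Since $\bU$ is bounded, Lipschitz and superharmonic, we have $\bU_{zz}\le C$ in distributions. In $\cC\cap\cO$ the equation gives $|\bU_{zz}|\le C$. Each section $\bU(y,\cdot)$ is thus semiconcave on $(y,\infty)$, and so it is differentiable, with derivative zero, wherever it attains its minimum value $1$. It follows that $\bU_z(y,\cdot)$ is $C$-Lipschitz. Now apply Landau's inequality $\|\phi'\|_\infty^2\le4\|\phi\|_\infty\|\phi''\|_\infty$ on $[0,\infty)$ to $\bU(y,y+\cdot)-1$, and to differences of such functions. This gives the stated bound and the joint continuity.
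\end{proof}

\begin{lemma}\label{lem:bc}
Let $v$ be continuous on $Q:=\{0\le x<x_1,\ y_1\le y<y_2\}$, harmonic in its interior and zero for $x=0$. Then $v$ is smooth on $Q$. On the diagonal, $u:=v_x$ and $k_u(y):=\bar u(y,y)$ satisfy
\begin{gather}
\bar u_z=-k_u'-2mk_u,\qquad\bar u_y=2(k_u'+mk_u),\label{bc1}\\
\tfrac12\bar u_{zz}=(\rho+2\kappa m)k_u+(\kappa-m)\bar u_z.\label{bc2}
\end{gather}
\end{lemma}

\begin{proof}
In the variables $(x,y)$, the function $\phi:=e^{\mu_1x-(\rho+\mu_1^2/2)y/\kappa}v/p$ solves $\kappa\phi_y+\frac12\phi_{xx}=0$. It extends across $x=0$ by odd reflection. Since $y=y_1$ is the final time for this heat equation, interior estimates give smoothness on $Q$.

Differentiating $\bar v=0$ twice along the diagonal gives $\bar v_z=-\bar v_y=k_u$ and $\bar v_{zz}=k_u'+\bar u_z$. Substitution in $\cG v=0$ yields the first identity in \eqref{bc1}. The second follows from $k_u'=\bar u_y+\bar u_z$, and \eqref{bc2} then follows from $\cG u=0$.
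\end{proof}

By Proposition \ref{prop:pitman}, the lemma applies to $v^U$ near every diagonal point with $y>z_0$.

\begin{lemma}\label{lem:slope}
For $y>z_0$ we have
\begin{equation}\label{slope}
\bU_z(y,y)>-(m(y)+\mu_1)k(y).
\end{equation}
Moreover $z_0>-\infty$.
\end{lemma}

\begin{proof}
By \eqref{U}, $k/p$ is a convex function of $e^{-\theta z}$. By \eqref{kK} it exceeds $K$, and it tends to $K$ as $e^{-\theta z}\to0$. Its derivative with respect to $e^{-\theta z}$ is therefore strictly positive, which means that $k'<(\mu_1-m)k$. Now \eqref{bc1} gives \eqref{slope}.

Suppose that $z_0=-\infty$ and let $y\to-\infty$. The right-hand side of \eqref{slope} tends to $2\kappa>0$. The left-hand side tends to $0$ by Lemma \ref{lem:reg}, because $\bU(y,\cdot)-1\le Kp(y+d^*)$. This is a contradiction.
\end{proof}

\subsection{The shape of the continuation set}

Define $y_c$ by $m(y_c)=-\rho/(2\kappa)$, with $y_c:=-\infty$ if this equation has no solution.

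\begin{lemma}\label{lem:sturm}
For $y\ge y_c$ the function $\bU(y,\cdot)$ is non-increasing. For every $y$ its superlevel sets are intervals.
\end{lemma}

\begin{proof}
The process $\YY_t:=\ZZ_t-\XX_t=y+\kappa t+A_t$ is continuous and strictly increasing. Hence each path of $(\YY,\ZZ)$ is the graph of a continuous function of $y$. Put
\[
G(y,z):=e^{-\rho y/\kappa}\bU(y,z),\qquad\Lambda_t:=\exp\int_0^t\big(2m(\YY_r)+\rho/\kappa\big)dA_r .
\]
Then $\Lambda_tG(\YY_t,\ZZ_t)=e^{-\rho y/\kappa}N_t$ is a $\PP$-supermartingale.

For $\ell>e^{-\rho y/\kappa}$ and $y'>y$, let $\tau$ be the first time at which $G(\YY,\ZZ)=\ell$. Let $T$ be the time at which $\YY=y'$; it is bounded. If $G(y,z)>\ell$, then $\tau\le\tau_*$, so the supermartingale is a martingale up to $\tau$.

\emph{Step 1} ($y\ge y_c$). Here $\Lambda\ge1$. Suppose that $z_1<z_2$ and $G(y,z_1)<\ell<G(y,z_2)$. Choose $y'$ so large that $G(y',\cdot)<\ell$. Starting from $z_1$, the supermartingale inequality gives $\ell\,\PP(\tau\le T)\le G(y,z_1)<\ell$. So there is a continuous graph over $[y,y']$, starting at $(y,z_1)$, on which $G<\ell$.

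Starting from $z_2$, the process cannot meet this graph before $\tau$, and so it stays off the diagonal. Hence $\Lambda_\tau=1$, and also $\tau<T$ by the choice of $y'$. The martingale property gives $G(y,z_2)=\ell$, a contradiction.

\emph{Step 2} ($y<y_c$). Take $y'=y_c$, so that $\Lambda\le1$ on $[0,T]$. Suppose that $z_1<z_2<z_3$ and $G(y,z_2)<\ell<G(y,z_1)\wedge G(y,z_3)$. Starting from $z_1$ or $z_3$ we cannot have $\tau\le T$ a.s., since the martingale property would then give $G(y,z_i)\le\ell$. So there are continuous graphs over $[y,y_c]$, starting at $z_1$ and at $z_3$, on which $G>\ell$.

Starting from $z_2$, the process stays between these graphs up to $\tau\wedge T$. Thus $\Lambda_{\tau\wedge T}=1$, and $\PP(\tau\le T)<1$ as in Step 1. We obtain a third graph, between the first two, on which $G<\ell$. At $y_c$ this contradicts Step 1.
\end{proof}

Let $(y,z)\in\cC$ with $y>z_0$. Since $k(y)>1$, Lemma \ref{lem:sturm} shows that $\{y\}\times[y,z]\subset\cC$. As $U$ is non-decreasing in $z$ for fixed $x$, we deduce that
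\begin{equation}\label{C0}
\{y\}\times[y,z]\subset\cC_0\qquad\text{whenever $(y,z)\in\cC$ and $y>z_0$.}
\end{equation}
Everything now depends on the section of $U$ at $y=z_0$. Consider the condition
\begin{equation}\label{B}\tag{B}
U(x,z_0+x)=1\qquad\text{for all $x\ge0$.}
\end{equation}

\begin{proposition}\label{prop:dich}
\begin{itemize}
\item[(i)] If \eqref{B} holds, then $\cC=\cC_0$, $U$ is non-increasing in $x$, and $-\mu_1\le m(z_0)\le0$.
\item[(ii)] If \eqref{B} fails, then $z_0<y_c$, and $v^U$ is smooth on $\{0\le x<x_1,\ y\ge z_0\}$ for some $x_1>0$. The function $w_0:=\bU(z_0,\cdot)-1$ has $w_0'(z_0+)>0$ and is positive exactly on a bounded interval $(z_0,\beta)$. There is $\xi_0\in[z_0,\beta]$ such that $\cA w_0-\rho$ is positive on $(z_0,\xi_0)$ and non-positive on $(\xi_0,\beta)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1} (Condition \eqref{B} holds). By monotonicity in $z$ we have $U=1$ on $\{y\le z_0\}$, so \eqref{C0} gives $\cC=\cC_0$. By Lemma \ref{lem:reg}, $\bU_z(y,y)\to0$ as $y\downarrow z_0$. Hence \eqref{slope} gives $m(z_0)\ge-\mu_1$. Also \eqref{bc1} gives $k'(z_0+)=-2m(z_0)$, so that $m(z_0)\le0$ and
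\begin{equation}\label{Gk}
(\Gamma k)'(z_0+)=-m(z_0)\Gamma(z_0)\ge0 .
\end{equation}

\emph{Step 2} (Condition \eqref{B} fails). Since $k(z_0)=1$, Lemma \ref{lem:sturm} forces $z_0<y_c$. Choose $x_1>0$ with $U(x_1,z_0+x_1)>1$. Monotonicity in $z$ and \eqref{C0} give $\{x\le x_1,\ y>z_0\}\subset\cC_0$. So Lemma \ref{lem:bc} applies to $v^U$ up to and including $y=z_0$.

We have $w_0\ge0$ and $w_0(z_0)=0$. If $w_0'(z_0+)$ were zero, \eqref{bc2} would give $\frac12w_0''(z_0+)=\rho+2\kappa m(z_0)<0$, which is impossible. Thus $w_0'(z_0+)>0$. By Lemma \ref{lem:sturm} the set $\{w_0>0\}$ is an interval $(z_0,\beta)$, and $\beta\le z_0+d^*$.

\emph{Step 3} (The sign of $U_x$). The function $q:=-\bU_y$ is bounded and harmonic in $\cC\cap\cO$. On the diagonal, for $y>z_0$, it equals $-2(\Gamma k)'/\Gamma$ by \eqref{bc1}. Since $U_z\ge0$, we have $q\le\bU_z$. Hence $\limsup q\le0$ at every point of $\partial\cC\cap\cO$, by Lemma \ref{lem:reg}.

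Suppose that $q>0$ at a point $(y,z)\in\cC\cap\cO$ with $y\ge z_0$. Run the uncontrolled process from this point until it leaves $\cC\cap\cO\cap\{q>0\}$. The discounted value of $q$ along it is a bounded martingale with positive mean. Its limit is zero unless the exit occurs at a diagonal point where $q>0$. So there is a continuous graph in $\cC\cap\{q>0\}$ which joins $(y,z)$ to a point $(y',y')$ with $y'>z_0$ and $(\Gamma k)'(y')<0$.

Under \eqref{B}, this contradicts \eqref{Gk} and the convexity of $\Gamma k$. Hence $U_x\le0$ in $\cC$, which completes (i).

If \eqref{B} fails, convexity gives $q>0$ on the diagonal for levels in $(z_0,y']$. The region between the diagonal and the graph lies in $\cC$, by \eqref{C0} and Step 2. A process started in this region leaves it through the graph or the diagonal, where $q>0$. Hence $q(y,z')>0$ for all $z'\in(y,z)$. Take $y=z_0$ and note that $\cA w_0-\rho=\kappa q(z_0,\cdot)$ on $(z_0,\beta)$. This completes (ii).
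\end{proof}

\section{Construction of the band solution}\label{sec:band}

Throughout this section \eqref{B} fails. We keep $v^U$ on $\{y\ge z_0\}$ and construct a different continuation to $\{y<z_0\}$. In terms of $H=V-x$, the equation to be solved is $-\kappa\bar H_y=(\cA\bar H+\bar f)^+$.

Let $H^U:=v^U-x$, extended by $0$ to $x\le0$, and let $H_0:=\bar H^U(z_0,\cdot)$. Extend $w_0$ by $0$ to the left of $z_0$. For a step $h>0$ put $y_n:=z_0-nh$ and $f_n:=\bar f(y_n,\cdot)$. Define
\[
e_0:=f_0\ \text{ on }(-\infty,z_0),\qquad e_0:=\kappa w_0\ \text{ on }[z_0,\infty).
\]
We have $H_0(z_0)=0$ and $H_0'(z_0+)=k(z_0)-1=0$. Letting $y\downarrow z_0$ in Proposition \ref{prop:pitman} and using \eqref{C0}, we obtain the case $n=0$ of
\begin{equation}\label{He}
\cA H_n+f_n\le e_n\ \text{ on }\R,\qquad\text{with equality on }(-\infty,\beta).
\end{equation}
Since $z_0<y_c$, we have $m(z_0)<0$. Fix $\eta\in(0,1)$ with $m(z_0)+3\rho\eta<0$, so that
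\begin{equation}\label{fneg}
f<0\qquad\text{on }\{-3\eta\le x\le0,\ y\le z_0\}.
\end{equation}
Let $\underline y:=z_0-1-\kappa\|w_0\|_\infty/\rho$.

\subsection{An implicit scheme}

We first build a smooth supersolution. It will keep the scheme away from negative cash levels.

\begin{lemma}\label{lem:Psi}
There is a smooth function $\Psi\ge0$, non-decreasing in $x$ and zero for $x\le-\eta$, such that $\bar\Psi(z_0,\cdot)\ge H_0$ on $(-\infty,\beta+1]$ and
\[
\cG\Psi+f<0\qquad\text{on }Q_\eta:=\{\underline y\le y\le z_0,\ y-2\eta\le z\le\beta+1\}.
\]
\end{lemma}

\begin{proof}
We have $\cG H^U+f\le0$ in $\cO$. For $z\le z_0$ we have $H^U=O(x^2)$, because $U$ is Lipschitz and $U(0,z)=1$. Multiply a test function supported in $\{y<z_0\}$ by a cut-off of $\{x>\eps\}$. The resulting error is $O(\eps)$, so $\cG H^U+f\mathbf 1_{\{x>0\}}\le0$ across $x=0$ as well. By \eqref{fneg},
\[
\cG H^U+f\le0\qquad\text{in }\{x>-3\eta,\ y<z_0\}.
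\]
Let $\Psi^0:=p\cdot((H^U/p)*\varrho)$, where the mollifier $\varrho$ samples only smaller values of $y$. As its support shrinks to the origin, $\Psi^0\to H^U$ and $\cG\Psi^0+f\le o(1)$ uniformly on $Q_\eta$, by \eqref{conj}. Also $\Psi^0=0$ for $x\le-\eta/2$.

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ for $x\le-\eta$ and $\chi=1$ for $x\ge-\eta/2$. Put $\Psi:=\Psi^0+\eps\chi(x)$. In $Q_\eta$, the function $\cG\Psi+f$ is at most $C\eps+f$ where $x\le-\eta/2$, and at most $o(1)-\rho\eps$ elsewhere. It suffices to choose first $\eps$, using \eqref{fneg}, and then $\varrho$.
\end{proof}

Write $\Psi_n:=\bar\Psi(y_n,\cdot)$ and $I_n:=(y_n-2\eta,\beta+1)$. Choose $h<\eta$ so small that
\begin{equation}\label{Psin}
\kappa(\Psi_{n+1}-\Psi_n)/h\ge\cA\Psi_{n+1}+f_{n+1}\qquad\text{on $I_{n+1}$, whenever $y_{n+1}\ge\underline y$.}
\end{equation}
Given $e_n$, let $w_{n+1}$ solve the obstacle problem
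\[
\min\{w,\ \kappa w-h\cA w-e_n+\rho h\}=0\ \text{ in }I_{n+1},\qquad w=0\ \text{ outside }I_{n+1}.
\]
This is a coercive variational inequality with bounded data. It has a unique solution, which belongs to $W^{2,\infty}(I_{n+1})$ (see \cite[Chs.~II and IV]{KS}). Set
\[
\delta_n:=\cA w_n-\rho,\qquad e_{n+1}:=e_n+h\delta_{n+1},\qquad H_{n+1}:=H_n+hw_{n+1}.
\]
The obstacle problem says that $\kappa w_{n+1}=e_{n+1}^+$ a.e.\ in $I_{n+1}$. Note that $\delta_0$ is a measure with a positive atom at $z_0$.

\begin{lemma}\label{lem:scheme}
There are numbers $\alpha_n\le\xi_n$, with $z_0=\alpha_0\ge\alpha_1\ge\cdots$ and $\alpha_n\ge y_n-\eta$, such that \eqref{He} and the following hold for all $n$.
\begin{itemize}
\item[(i)] $w_n=0$ outside $(\alpha_n,\beta)$, and $H_n\le\Psi_n$ on $(-\infty,\beta+1]$.
\item[(ii)] $\delta_n\ge0$ on $[\alpha_n,\xi_n]$, and $\delta_n\le0$ elsewhere.
\item[(iii)] If $z>\alpha_n$ and $w_n(z)=0$, then $w_{n+1}(z)=0$.
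\item[(iv)] $\|w_{n+1}\|_\infty\le(\|w_n\|_\infty-\rho h/\kappa)^+$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=0$, (i) and (ii) follow from Proposition \ref{prop:dich}(ii) and Lemmas \ref{lem:reg} and \ref{lem:Psi}. Assume (i), (ii) and \eqref{He} at step $n$. We prove (iii) and (iv), and then the three assumptions at step $n+1$. We work in $I_{n+1}$ and use the maximum principle for $\cA$ on bounded intervals.

\emph{Step 1} (Preliminaries). We have $\kappa w_n=e_n^+$ a.e.\ in $I_n$. By \eqref{fneg} this remains true in $I_{n+1}\setminus I_n$, where $e_n=f_n$. Let $c$ be the right-hand side in (iv). On $\{w_{n+1}>c\}$ we have $h\cA w_{n+1}\ge\kappa(w_{n+1}-c)>0$, so this set is empty and (iv) holds. In particular, once $w_n\equiv0$ all later $w_l$ vanish and there is nothing more to prove. We may therefore assume $y_{n+1}\ge\underline y$.

Let $g:=w_{n+1}-w_n$, so that $\cA g=\delta_{n+1}-\delta_n$. Almost everywhere,
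\begin{equation}\label{signs}
\begin{gathered}
h\delta_{n+1}\ge\kappa g\ \text{ on }\{w_{n+1}>0\},\qquad h\delta_{n+1}\le\kappa g\ \text{ on }\{w_n>0\},\\
\delta_{n+1}=-\rho\ \text{ on }\{w_{n+1}=0\}.
\end{gathered}
\end{equation}
Consequently $\delta_{n+1}>0$ a.e.\ on $\{g>0\}$, and $\delta_{n+1}\le0$ a.e.\ on $\{g\le0\}$. By (ii), $(sw_n')'\ge2s\rho$ on $(\alpha_n,\xi_n)$. As $w_n(\alpha_n)=0$ and $w_n\ge0$, this gives
\begin{equation}\label{incr}
w_n>0\quad\text{and}\quad w_n'>0\qquad\text{on }(\alpha_n,\xi_n].
\end{equation}

\emph{Step 2} (The sign pattern). If $\{g>0\}$ is empty, take $\alpha_{n+1}=\xi_{n+1}=\alpha_n$. Otherwise put
\[
\alpha_{n+1}:=\alpha_n\wedge\inf\{g>0\},\qquad\xi_{n+1}:=\sup\{g>0\}.
\]
In both cases $w_{n+1}=0$ up to $\alpha_{n+1}$, and $\delta_{n+1}\le0$ outside $[\alpha_{n+1},\xi_{n+1}]$.

Every component of $\{g>0\}$ meets $[\alpha_n,\xi_n]$, since otherwise $\cA g\ge0$ on it. Hence $g>0$ on $(\alpha_{n+1},\xi_{n+1})\setminus[\alpha_n,\xi_n]$.

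Next let $z\in(\alpha_n,\xi_n]$ with $z<\xi_{n+1}$. There is $z_1\in[z,\xi_n]$ with $g(z_1)>0$, and $g(\alpha_n)=w_{n+1}(\alpha_n)\ge0$. On any component of $\{g<0\}$ inside $(\alpha_n,z_1)$ we would have $\cA g\le0$, which is impossible. Thus $g(z)\ge0$, and $w_{n+1}(z)\ge w_n(z)>0$ by \eqref{incr}. Now \eqref{signs} gives $\delta_{n+1}\ge0$ a.e.\ on $[\alpha_{n+1},\xi_{n+1}]$. This is (ii) at step $n+1$, and \eqref{incr} follows at that step too.

\emph{Step 3} (Proof of (iii)). Suppose that $z>\alpha_n$ and $w_n(z)=0<w_{n+1}(z)$. Then $w_n'(z)=0$, and $z>\xi_n$ by \eqref{incr}. Also $z\in(\alpha_{n+1},\xi_{n+1})$, so $g'(z)=w_{n+1}'(z)>0$. To the right of $z$ we have $\delta_n\le0$, and hence $(sg')'\ge0$ as long as $g>0$. So $g$ increases up to the end of $I_{n+1}$, where it must vanish. This contradiction proves (iii). In particular $w_{n+1}=0$ on $[\beta,\infty)$.

\emph{Step 4} (Comparison with $\Psi$). Let $\Omega:=\{z<\beta+1:H_{n+1}>\Psi_{n+1}\}$. Since $H_n\le\Psi_n\le\Psi_{n+1}$, we have $w_{n+1}>0$ on $\Omega$, and so $\Omega\subset I_{n+1}\cap(-\infty,\beta)$. By \eqref{He} at step $n$ and \eqref{Psin}, on $\Omega$ we have
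\[
\cA H_{n+1}+f_{n+1}=\kappa\frac{H_{n+1}-H_n}h\ge\kappa\frac{\Psi_{n+1}-\Psi_n}h\ge\cA\Psi_{n+1}+f_{n+1}.
\]
Hence $\Omega$ is empty. It follows that $w_{n+1}=0$ up to $y_{n+1}-\eta$, so $\alpha_{n+1}\ge y_{n+1}-\eta$. As $w_{n+1}$ vanishes near both ends of $I_{n+1}$, it belongs to $W^{2,\infty}(\R)$. Therefore (i), (ii) and \eqref{He} hold on the whole line at step $n+1$.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:band}
There is a function $u$ satisfying all the assumptions of Theorem \ref{thm:verif}, so that $u=V_x$, with the following properties.
\begin{itemize}
\item[(i)] $u=U$ on $\{y\ge z_0\}$.
\item[(ii)] On $\{y\le z_0\}$, the function $u-1$ has compact support and vanishes for $x=0$ and for $z\ge\beta$.
\item[(iii)] $u$ is superharmonic in $\{V>x\}$ and harmonic in $\cO\cap\{u>1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1} (Compactness). By Lemma \ref{lem:scheme}, $w_n\equiv0$ once $y_n\le\underline y+1$. All the $w_n$ are bounded by $\|w_0\|_\infty$ and supported in $[\underline y-1,\beta]$.

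On each component of $\{g>0\}$ the integral of $s\,\cA g$ is non-positive. Using \eqref{signs}, we get
\[
\int s\,\delta_{n+1}^+=\int_{\{g>0\}}s\,(\delta_n+\cA g)\le\int s\,\delta_n^+\le\dots\le\int s\,\delta_0^+<\infty .
\]
Also $\int s\,\cA w_n=-\rho\int s\,w_n$ is bounded. Hence $\int|\cA w_n|\le C$, where $C$ does not depend on $n$, $h$ or $\eta$, and so $\|w_n'\|_\infty\le C$. From $\kappa|g|\le h|\delta_{n+1}|$ we obtain $\|w_{n+1}-w_n\|_{L^1}\le Ch$. By interpolation,
\[
\|w_n-w_l\|_\infty^2\le C|y_n-y_l| .
\]
By the Arzel\`a--Ascoli theorem there is a sequence $(\eta,h)\to(0,0)$ along which $w_n\to w(y,\cdot)$ uniformly whenever $y_n\to y$. The limit $w$ is continuous and compactly supported on $\{y\le z_0\}$. It satisfies $w(z_0,\cdot)=w_0$, and it vanishes for $z\le y$ and for $z\ge\beta$.

Define $\bar u:=\bU$ for $y\ge z_0$ and $\bar u:=1+w$ for $y\le z_0$. Then $u$ is bounded and uniformly continuous, (i) and (ii) hold, and $d$ is bounded. Let $v:=\int_0^xu$ and $H:=v-x$. For $y\le z_0$ and $y_n\to y$ we have
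\[
\bar H(y,\cdot)=H_0+\int_y^{z_0}w(y',\cdot)\,dy'=\lim H_n .
\]

\emph{Step 2} ($v$ is superharmonic). By \eqref{He}, $\cA H_n+f_n\le\kappa w_n$ on $(y_n,\infty)$, with equality where $w_n>0$. In the limit,
\begin{equation}\label{sec}
\cA\bar H(y,\cdot)+\bar f(y,\cdot)\le\kappa\big(\bar u(y,\cdot)-1\big)=-\kappa\bar H_y(y,\cdot)\qquad\text{on }(y,\infty)
\end{equation}
for $y\le z_0$. For $y>z_0$ the same holds by Proposition \ref{prop:pitman}. Thus $v$ is superharmonic in $\cO$.

\emph{Step 3} ($v$ is harmonic in $\cI$). By continuity in $y$, it suffices to prove equality in \eqref{sec} near each $(y,z)\in\cI$ with $y\ne z_0$. For such a point there are $y^-<y<y^+\le z$ with $\bar u(y^\pm,z)>1$.

Let $y>z_0$. If $y^-<z_0$, then $z\in(z_0,\beta)$ by (ii), so $(z_0,z)\in\cC$. Since $\cC$ is relatively open, we may in every case take $y^->z_0$. Then $(y^-,z)\in\cC_0$ by \eqref{C0}, hence $(y,z)\in\cC_0$, and Proposition \ref{prop:pitman} applies.

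Let $y<z_0$ and $y_n\to y$. Far along the sequence, all $z'$ in a fixed neighbourhood of $z$ satisfy $z'>\alpha_n$. This is clear if $z>z_0$. If $z\le z_0$, it holds because $w_j(z')>0$ at an earlier step $j<n$ with $y_j$ close to $y^+$. Likewise $w_l(z')>0$ at a later step $l>n$ with $y_l$ close to $y^-$. By Lemma \ref{lem:scheme}(iii), $w_n(z')>0$. So equality holds in the scheme on this neighbourhood, and it passes to the limit. Theorem \ref{thm:verif} now gives $V=v$.

\emph{Step 4} (Proof of (iii)). By \eqref{signs} and Lemma \ref{lem:scheme}(iii), we have $h\delta_{n+1}\le\kappa(w_{n+1}-w_n)$ on $(\alpha_n,\infty)$. Equality holds where $w_n$ and $w_{n+1}$ are both positive. Moreover $H_n(z)>0$ implies $z>\alpha_n$. Passing to the limit gives (iii) in $\{y<z_0\}$, and Lemma \ref{lem:U} gives it in $\{y>z_0\}$. The process crosses the line $y=z_0$ at a deterministic time and $u$ is continuous, so the (super)martingale property extends across this line.
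\end{proof}

\subsection{The two boundaries}

Let $a$ and $d$ be given by \eqref{ad}, with $u=V_x$. Let $J_i(D)$ denote the pay-off of $D$ under $\P^i$. Then
\begin{equation}\label{Jp}
\frac{J(x,z;D)-x}{p(z)}=J_1(D)-x+e^{-\theta z}\big(J_0(D)-x\big).
\end{equation}
Formula \eqref{J}, with $m$ replaced by $\mu_0<0$, shows that $J_0(D)\le x$, with equality only if $\gamma^D=0$ a.s. In particular $(V-x)/p$ is non-decreasing in $z$.

\begin{proposition}\label{prop:ad}
The function $d$ is non-decreasing and $d\le d^*$. There is $z_*\in(-\infty,z_0)$ such that $\{d>0\}=(z_*,\infty)$. On this half-line $a$ is non-increasing. It is strictly positive on $(z_*,z_0)$ and zero on $(z_0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1} (Monotonicity). Let $\phi:=(u-1)/p$ and $\psi(x,z):=\phi(x,z)-\phi(x,z+\eps)$, with $\eps>0$. By Lemma \ref{lem:U}(ii) and Proposition \ref{prop:band}, the set $\Omega:=\{\psi>0\}$ is a bounded open subset of $\cO\cap\{y<z_0,\ u>1\}$.

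At a point $(x,z)\in\Omega$ we have $V>x$, and hence $V>x$ at $(x,z+\eps)$ too. By Proposition \ref{prop:band}(iii) and \eqref{conj},
\[
\cG_1\psi\ge\frac\rho{p(z)}-\frac\rho{p(z+\eps)}\ge0\qquad\text{in }\Omega .
\]
The maximum principle shows that $\Omega$ is empty, so $u$ is non-decreasing in $z$.

It follows that $d$ is non-decreasing and that $a$ is non-increasing on $\{d>0\}$. For $z\ge\beta$ we have $u\le U$, so $d\le d^*$. For $z>z_0$ we have $u(0,z)>1$, so $a(z)=0$. The set $\{d>0\}$ is open, and it is bounded below by Proposition \ref{prop:band}(ii). So it equals $(z_*,\infty)$ for some finite $z_*\le z_0$.

\emph{Step 2} ($z_*<z_0$). Let $\varphi$ solve $\cA\varphi=\rho$ with $\varphi(z_0)=0$ and $\varphi'(z_0)=\frac12w_0'(z_0+)>0$. Choose $z_1\in(z_0,\beta)$ with $\varphi<w_0$ on $(z_0,z_1]$. On $[z_0-\eps,z_0]\times[z_0,z_1]$ define
\[
\Phi(y,z):=\bar H(y,z)-H_0(z)-(z_0-y)\varphi(z).
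\]
By \eqref{sec} and \eqref{He}, $\kappa\Phi_y+\cA\Phi\le\kappa(\varphi-w_0)\le0$. Clearly $\Phi\ge0$ for $y=z_0$ and for $z=z_0$. If $\eps$ is small, we also have
\[
\Phi(y,z_1)=\int_y^{z_0}\big(w(y',z_1)-\varphi(z_1)\big)dy'\ge0 .
\]
Hence $\Phi\ge0$, and so $\bar H(z_0-\eps,\cdot)\ge\eps\varphi$ on $[z_0,z_1]$.

If $\bar H(z_0-\eps,z_0)$ were zero, the non-negative function $\bar H(z_0-\eps,\cdot)$ would have a convex kink at $z_0$. This is excluded by \eqref{sec}. Thus $V(\eps,z_0)>\eps$, so $d(z_0)>0$ and $z_*<z_0$.

\emph{Step 3} ($a>0$ on $(z_*,z_0)$). Suppose that $a(z_2)=0$ for some $z_2\in(z_*,z_0)$. Then $V$ is harmonic in $(0,d(z_2))\times(z_2,z_0)$. Since $u(0,\cdot)=1$ on $(z_2,z_0)$, Lemma \ref{lem:bc} gives $u_x(0,z)=-2m(z)$ on this interval. This function is strictly decreasing. But $u$ is non-decreasing in $z$ and $u(0,\cdot)$ is constant, so $u_x(0,\cdot)$ must be non-decreasing. This is a contradiction.
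\end{proof}

\section{Solution of the dividend problem}\label{sec:solution}

We now allow all values of the parameters. By a \emph{barrier strategy} we mean one that reflects the cash below a function of the belief, as $\DD$ does.

\begin{theorem}\label{thm:main}
Let $\mu_0<\mu_1$ and $\rho>0$ be arbitrary. Then $V_x$ exists and is continuous on $\overline\cO$. Let $a$ and $d$ be defined by \eqref{ad} with $u=V_x$. Then $0\le a\le d\le d^*$, the function $d$ is non-decreasing if $\mu_0\le0$, and the strategy $D^*$ in \eqref{Dstar} is optimal. Exactly one of the following holds.
\begin{itemize}
\item[(I)] \emph{Barrier regime.} We have $V(x,z)=\int_0^xU(x',z)dx'$ on $\overline\cO$ and $a\equiv0$. The barrier strategy $\DD$ is optimal.
\item[(II)] \emph{Band regime.} There are finite numbers $z_*<z_0$ such that
\[
a=d=0\ \text{ on }(-\infty,z_*],\qquad0<a<d\ \text{ on }(z_*,z_0),\qquad0=a<d\ \text{ on }(z_0,\infty),
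\]
and $a$ is non-increasing on $(z_*,\infty)$. The identity $V_x=U$ holds for $z-x\ge z_0$, but not everywhere. For $z\in(z_*,z_0)$ the function $V(\cdot,z)$ is not concave, and no barrier strategy is optimal for all initial cash levels.
\end{itemize}
Case \textup{(II)} occurs if and only if $\mu_0+\mu_1<0<\mu_1$ and \eqref{B} fails. When $\mu_0+\mu_1<0$, case \textup{(I)} holds if and only if $V$ is concave in $x$.
\end{theorem}

\begin{proof}
Suppose that $\kappa\le0$, or that $\mu_1\le0$, or that \eqref{B} holds. Then $\cC=\cC_0$ by Propositions \ref{prop:easy} and \ref{prop:dich}(i), and Proposition \ref{prop:pitman} gives (I). The stated properties of $d$ follow from Lemma \ref{lem:U}. If $\kappa>0$, then $V$ is concave in $x$, either because $U\equiv1$ or by Proposition \ref{prop:dich}(i).

In the remaining case, Propositions \ref{prop:band} and \ref{prop:ad} give the optimality of $D^*$ and the description of $a$ and $d$. Fix $z\in(z_*,z_0)$. The derivative $V_x(\cdot,z)$ equals $1$ on $[0,a(z)]$ and exceeds $1$ at larger values of $x$, so $V(\cdot,z)$ is not concave.

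By Lemma \ref{lem:reg} and Proposition \ref{prop:dich}(ii), $\bU_z>0$ near $(z_0,z_0)$. Hence, if $z<z_0$ is close to $z_0$ and $x>0$ is small, then $U(x,z)>1=V_x(x,z)$.

Finally, take $z'\in(z,z_0)$ and $0<x\le a(z')$. Suppose that $D$ is optimal at $(x,z)$ and does not liquidate at time zero. Then $J(x,z;D)=x$, and \eqref{Jp} gives $J(x,z';D)>x=V(x,z')$, which is impossible. So immediate liquidation is the only optimal strategy at $(x,z)$. A barrier strategy that liquidates at once from $(x,z)$ does so from every $(x',z)$. This is strictly suboptimal for $x'>a(z)$.
\end{proof}

It remains to make the criterion explicit. We restore the volatility $\sigma$, and recall that
\[
K=\Big(\frac{r+\mu_1}{r-\mu_1}\Big)^{\mu_1/r},\qquad r:=\sqrt{\mu_1^2+2\sigma^2\rho}.
\]

\begin{theorem}\label{thm:thresholds}
Let $\mu_0+\mu_1<0<\mu_1$.
\begin{itemize}
\item[(i)] If $\sigma^2\rho\ge\mu_1|\mu_0+\mu_1|$, the barrier regime holds.
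\item[(ii)] If $K\ge(\mu_1-\mu_0)/|\mu_0+\mu_1|$, the band regime holds. This is the case whenever $\sigma^2\rho\le\frac12\mu_1|\mu_0+\mu_1|$.
\item[(iii)] Fix $\mu_1$, $\sigma$ and $c\in(0,1)$. If $\sigma^2\rho=c\,\mu_1|\mu_0+\mu_1|$ and $|\mu_0+\mu_1|$ is small enough, the band regime holds. Thus the constant in \textup{(i)} is optimal.
\end{itemize}
\end{theorem}

\begin{proof}
By scaling we take $\sigma=1$. Note that $|\mu_0+\mu_1|=2\kappa$ and $\theta=2\mu_1+2\kappa$.

(i) Suppose that $\rho\ge2\kappa\mu_1$ and that \eqref{B} fails. Then $y_c>z_0$ by Proposition \ref{prop:dich}(ii). Lemma \ref{lem:sturm} and \eqref{slope} give the contradiction
\[
0\ge\bU_z(y_c,y_c)>\Big(\frac\rho{2\kappa}-\mu_1\Big)k(y_c)\ge0 .
\]

(ii) Suppose that \eqref{B} holds. Then $m(z_0)\ge-\mu_1$ by Proposition \ref{prop:dich}(i), that is, $p(z_0)\ge2\kappa/\theta$. By \eqref{kK}, $1=k(z_0)>p(z_0)K$. Hence $K<\theta/(2\kappa)=1+\mu_1/\kappa$, which proves the first claim.

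For the second claim, put $t:=\mu_1/r\in(0,1)$. Comparing power series gives
\[
\log K=2t\operatorname{artanh}t>2\operatorname{artanh}(t^2)=\log\big(1+\mu_1^2/\rho\big).
\]
So $K>1+\mu_1/\kappa$ whenever $\rho\le\kappa\mu_1$.

(iii) As $\rho\to0$ we have $K\sim2\mu_1^2/\rho$. With $\rho=2c\kappa\mu_1$ this reads $K\sim\mu_1/(c\kappa)$. Hence $K>1+\mu_1/\kappa$ for small $\kappa$, and (ii) applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} gives the optimal strategy for all parameters, including the window $\frac12<\sigma^2\rho/(\mu_1|\mu_0+\mu_1|)<1$. There, unless Theorem \ref{thm:thresholds}(ii) applies, the regime has to be read from \eqref{B}. Whether the values of $\rho$ in the barrier regime always form a half-line is left open.
\end{remark}

\end{document}
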